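# A short proof of the sectorial extension theorem for ultraholomorphic classes defined by weight functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiménez-Garrido, Sanz and Schindl constructed extension operators for the ultraholomorphic classes of a weight function $\omega$, on sectors of opening less than $\pi(\gamma(\omega)-1)$. We give a short, self-contained proof. The operator is the classical truncated Laplace transform of Gevrey asymptotics, except that each monomial is truncated at its own point. The weight enters only through these points. The proof uses nothing beyond Cauchy's estimate, Euler's integral and Stirling's formula.

## 1. The theorem

Throughout, $p,q,m\in\mathbb N=\{0,1,2,\dots\}$ and $0^0=1$.

A *weight* is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes on $[0,1]$ and satisfies $\log t=o(\omega(t))$ as $t\to\infty$. Its growth index is
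$$
\gamma(\omega)=\sup\Big\{a>0:\ \limsup_{t\to\infty}\frac{\omega(K^at)}{\omega(t)}<K\ \text{ for some }K>1\Big\}.
$$
Let $\varphi_\omega^*(x)=\sup_{y\ge0}\,(xy-\omega(e^y))$. For $l>0$ put
$$
W^l_p=\exp\Big(\frac1l\varphi^*_\omega(lp)\Big)=\max_{t\ge0}\ t^pe^{-\omega(t)/l}. \tag{1}
$$
The maximum is attained at some $t\ge1$, and $W_p^l$ is nondecreasing in $l$.

Let $S_\gamma=\{z:|\arg z|<\gamma\pi/2\}$, a sector on the Riemann surface of the logarithm. The Banach spaces $\Lambda_{\omega,l}$ of complex sequences and $\mathcal A_{\omega,l}(S_\gamma)$ of holomorphic functions are defined by the norms
$$
|\lambda|_{\omega,l}=\sup_p\frac{|\lambda_p|}{W_p^l},\qquad
\|f\|_{\omega,l}=\sup_q\,\sup_{z\in S_\gamma}\frac{|f^{(q)}(z)|}{W^l_q}.
$$
Their unions over $l>0$ are the Roumieu spaces $\Lambda_{\{\omega\}}$ and $\mathcal A_{\{\omega\}}(S_\gamma)$. Their intersections are the Beurling spaces $\Lambda_{(\omega)}$ and $\mathcal A_{(\omega)}(S_\gamma)$. The Borel map is $\mathcal Bf=(f^{(q)}(0))_q$, where $f^{(q)}(0)$ is the limit of $f^{(q)}(z)$ as $z\to0$ in $S_\gamma$. This limit exists because $f^{(q+1)}$ is bounded.

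**Theorem.** *Let $\omega$ be a weight and let $0<\gamma<\gamma(\omega)-1$. There are a positive integer $d$ and a constant $C$, depending only on $\omega$ and $\gamma$, such that for every $l>0$ there is a linear operator*
$$
E_l:\Lambda_{\omega,l}\to\mathcal A_{\omega,dl}(S_\gamma)\quad\text{with}\quad \mathcal BE_l=\mathrm{id},\qquad \|E_l\|\le Ce^{1/l}.
$$
*In particular, $\mathcal B:\mathcal A_{\{\omega\}}(S_\gamma)\to\Lambda_{\{\omega\}}$ is surjective.*

### Previous work

The Gevrey case goes back to Malgrange and Ramis [9]. Thilliez [11] treated strongly regular weight sequences. For weights with $\omega(e^y)$ convex, and with $d$ and the norm bound depending on $l$, the theorem is the main result of Jiménez-Garrido, Sanz and Schindl [1, Theorem 6.8]. I know of two proofs, both due to these authors.

- The proof in [1] follows Thilliez. It constructs *optimal flat functions* adapted to $\omega$ from outer functions. It then applies the ultradifferentiable Whitney extension theorem twice and solves a $\bar\partial$-equation. A separate ramification argument is needed for $\gamma\ge2$.
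- The proof in [2] follows Lastra, Malek and Sanz [6] and avoids Whitney's theorem. It builds a Laplace-type kernel from optimal flat functions and estimates its moments from above and below.

Both proofs pass to an auxiliary weight by Legendre conjugation. They need to know how this changes the growth index, and that several weight matrices define the same classes. The later constructions in [3, 5, 7] also rest on optimal flat functions.

### What is new

The proof below needs no kernel or flat function adapted to $\omega$, no auxiliary weight and no earlier extension theorem. It treats all openings at once.

Its ingredients are classical. The truncated Laplace integral is that of the Borel–Ritt–Gevrey theorem [9]. Cutting off each monomial at its own scale is the method of Borel and Ritt [10], used for ultradifferentiable classes by Petzsche [8], among others. The new point is that dilates of the *Gevrey* building blocks suffice for every weight, with the explicit dilation factors (6).

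The statement also improves slightly on [1]. Convexity of $\omega(e^y)$ is not needed. Moreover, $d$ is independent of $l$, whereas the note after [1, Theorem 6.8] suggests that the dependence is unavoidable. (For the auxiliary classes defined by the sequences $(p!\,W^l_p)_p$, a uniform loss was known; see [3, Theorem 2].)

Section 2 is the complete proof. Section 3 gives three further applications of the same construction.

## 2. Proof of the theorem

### Step 1. The hypothesis on $\omega$

There are $a>\gamma+1$ and $L>0$ such that
$$
\omega(x^at)\le L(1+x)(1+\omega(t))\qquad(x,t\ge0). \tag{2}
$$
Indeed, the definition of $\gamma(\omega)$ gives $a>\gamma+1$, $K>1$ and $t_0>0$ with $\omega(K^at)\le K\omega(t)$ for $t\ge t_0$. Let $j\in\mathbb N$ be minimal with $K^j\ge x$. Then $K^j\le K(1+x)$, so
$$
\omega(x^at)\le\omega\big(K^{aj}\max(t,t_0)\big)\le K^j\omega\big(\max(t,t_0)\big)\le K(1+x)\big(\omega(t_0)+\omega(t)\big).
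$$
This gives (2) with $L=K(1+\omega(t_0))$.

### Step 2. Gevrey building blocks

This step does not involve $\omega$.

**Lemma.** *Let $0<\gamma<a-1$. There are $H\ge1$ and holomorphic functions $F_p$ on $S_\gamma$ such that, for all $p,q$ and all $z\in S_\gamma$,*
$$
F_p^{(q)}(0)=\delta_{pq},\qquad |F_p^{(q)}(z)|\le H^{1+ap+aq}\,\frac{q^{aq}}{p^{ap}}. \tag{3}
$$

*Proof.* Put $s=a-1$, $N_p=p!\,\Gamma(sp+1)$, and
$$
k_u(z)=z^{-1/s}\exp(-uz^{-1/s})\qquad(u>0).
$$
On $S_\gamma$ we have $|\arg z^{-1/s}|<\gamma\pi/(2s)<\pi/2$. Euler's integral therefore gives $\int_0^\infty u^{sp}k_u(z)\,du=\Gamma(sp+1)z^p$. Define
$$
F_p(z)=\frac1{N_p}\int_0^1u^{sp}k_u(z)\,du=\frac{z^p}{p!}-\frac1{N_p}\int_1^\infty u^{sp}k_u(z)\,du. \tag{4}
$$

By the same bound on the argument, there is a small $c\in(0,1)$ such that
$$
|\zeta^{-1/s}|\le2|z|^{-1/s},\qquad \operatorname{Re}\zeta^{-1/s}\ge c|z|^{-1/s}
$$
whenever $z\in S_\gamma$ and $\zeta=z(1+w)$ with $|w|\le c$. Cauchy's estimate on this disc of the Riemann surface gives
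$$
|k_u^{(q)}(z)|\le 2\,q!\,(c|z|)^{-q}\,|z|^{-1/s}\exp(-cu|z|^{-1/s}).
$$
Hence (4) may be differentiated under the integral sign, and for every $m$,
$$
\int_0^\infty u^{sm}|k_u^{(q)}(z)|\,du\le 2\,c^{-q-sm-1}\,q!\,\Gamma(sm+1)\,|z|^{m-q}. \tag{5}
$$

Take $m>\max(p,q)$. Since $u^{sp}\le u^{sm}$ for $u\ge1$, (5) shows that the $q$-th derivative of the last integral in (4) tends to $0$ as $z\to0$. Thus $F_p^{(q)}(0)=\delta_{pq}$.

To bound $F_p^{(q)}$, use the first expression in (4) if $q\le p$. If $q>p$, use the second, where differentiation removes the monomial. In either case $u^{sp}\le u^{sq}$ on the range of integration, so (5) with $m=q$ gives
$$
|F_p^{(q)}(z)|\le 2c^{-aq-1}N_q/N_p.
$$
By Stirling's formula there is $B\ge1$ with $(p/B)^{ap}\le N_p\le(Bp)^{ap}$ for all $p$. So (3) holds with $H=2B/c$. ∎

### Step 3. Dilation

Fix an integer $d\ge2eH^2L$, and let $l>0$. For each $p$ choose $t_p\ge1$ with $W_p^l=t_p^pe^{-\omega(t_p)/l}$, and set
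$$
n_p=\frac{1+\omega(t_p)}{2aHl},\qquad T_p=\frac{t_p}{n_p^{\,a}},\qquad G_p(z)=T_p^{-p}F_p(T_pz). \tag{6}
$$
The sector is invariant under dilations. So (3) gives $G_p^{(q)}(0)=\delta_{pq}$ and, for $z\in S_\gamma$,
$$
W^l_p\,|G_p^{(q)}(z)|\le H\cdot\frac{W_p^l\,H^{ap}}{T_p^{\,p}\,p^{ap}}\cdot\big((Hq)^aT_p\big)^q .
$$

*The middle factor.* From $y\le e^{y-1}$ we get $x^p/p^p\le e^{x-p}$ for $x\ge0$. Also $-\omega(t_p)/l=1/l-2aHn_p$. Hence
$$
\frac{W_p^l\,H^{ap}}{T_p^{\,p}\,p^{ap}}=e^{-\omega(t_p)/l}\Big(\frac{(Hn_p)^p}{p^p}\Big)^a\le e^{1/l-aHn_p-ap}.
$$

*The last factor.* Put $t=(eHq)^aT_p=(eHq/n_p)^a\,t_p$. By (2) and the choice of $d$,
$$
\omega(t)\le L\Big(1+\frac{eHq}{n_p}\Big)\cdot2aHl\,n_p\le dl\,a\,(n_p+q).
$$
Hence, by (1),
$$
\big((Hq)^aT_p\big)^q=e^{-aq}\,t^q\le e^{-aq+\omega(t)/(dl)}\,W_q^{dl}\le e^{an_p}\,W_q^{dl}.
$$

Multiplying the two bounds and using $H\ge1$, we obtain
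$$
W_p^l\,\|G_p\|_{\omega,dl}\le He^{1/l}e^{-ap}. \tag{7}
$$

### Step 4. Summation

For $\lambda\in\Lambda_{\omega,l}$ put $E_l\lambda=\sum_p\lambda_pG_p$. This is linear in $\lambda$. By (7) and $a>1$,
$$
\sum_p|\lambda_p|\,\|G_p\|_{\omega,dl}\le 2He^{1/l}\,|\lambda|_{\omega,l}.
$$
So the series and each of its derived series converge uniformly on $S_\gamma$, and $\|E_l\|\le2He^{1/l}$. Uniform convergence lets us take the limit $z\to0$ term by term, which gives $(E_l\lambda)^{(q)}(0)=\lambda_q$. The theorem is proved. ∎

After a change of variable, the operator reads
$$
E_l\lambda(z)=\sum_{p=0}^\infty\frac{\lambda_p}{p!\,\Gamma(sp+1)}\int_0^{T_p^{-1/s}}u^{sp}\,z^{-1/s}e^{-uz^{-1/s}}\,du,\qquad s=a-1.
$$

## 3. Further applications

### The Beurling case

The next result is [1, Theorem 7.2], where it is proved by constructing a new weight. Here it suffices to let $l$ vary with $p$.

**Corollary.** *Under the hypotheses of the theorem, $\mathcal B:\mathcal A_{(\omega)}(S_\gamma)\to\Lambda_{(\omega)}$ is surjective.*

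*Proof.* Decrease the exponent $a$ from Step 1 slightly, keeping $a>\gamma+1$. Then (2) still holds, with $2L$ in place of $L$, and in addition $\omega(x^a)=o(x)$. Carry out Steps 2 and 3 with this $a$, and write $G_{p,l}$ for the functions in (6).

Each $G_{p,l}$ belongs to $\mathcal A_{(\omega)}(S_\gamma)$. Indeed, by (3) its $q$-th derivative is $O((Aq)^{aq})$ uniformly on $S_\gamma$, for some $A=A(p,l)$. For every $r>0$, (1) gives
$$
(Aq)^{aq}\le e^{-aq+\omega((eAq)^a)/r}\,W_q^r=O(W_q^r).
$$

Now let $\lambda\in\Lambda_{(\omega)}$ and put $C(l)=He^{1/l}|\lambda|_{\omega,l}$. Choose positive numbers $l_p\to0$ so slowly that $C(l_p)\le C(1)+p$. Given $r>0$, we have $dl_p\le r$ for all large $p$. For these $p$, (7) gives
$$
|\lambda_p|\,\|G_{p,l_p}\|_{\omega,r}\le(C(1)+p)\,e^{-ap}.
$$
Thus $f=\sum_p\lambda_pG_{p,l_p}$ converges in every $\mathcal A_{\omega,r}(S_\gamma)$, and $\mathcal Bf=\lambda$. ∎

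### Two weights

Let $\sigma$ and $\omega$ be weights. Suppose that for some $a>\gamma+1$ they satisfy the mixed condition studied in [3, 7]:
$$
\int_1^\infty\frac{\omega(ty)}{y^{1+1/a}}\,dy\le C(1+\sigma(t))\qquad(t\ge0).
$$
Restricting the integral to $y\ge(1+x)^a$ gives
$$
\omega(x^at)\le (C/a)(1+x)(1+\sigma(t)).
$$
Use this in place of (2), and define $W_p^l$, $t_p$ and $n_p$ from $\sigma$, keeping $W_q^{dl}$ defined from $\omega$. Steps 3 and 4 then apply unchanged and give extension operators $\Lambda_{\sigma,l}\to\mathcal A_{\omega,dl}(S_\gamma)$.

### Weight sequences

For a positive sequence $M$ and $h>0$, define $\Lambda_{M,h}$ and $\mathcal A_{M,h}(S_\gamma)$ as in Section 1, with $h^pM_p$ in place of $W_p^l$.

**Proposition.** *Let $0<\gamma<a-1$ and $\nu_p=M_{p+1}/((p+1)^aM_p)$. Suppose that, for some $D\ge1$, we have $\nu_p\le D\nu_q$ whenever $p\le q$. Then there is $b>0$ such that, for every $h>0$, the Borel map has a bounded linear right inverse $\Lambda_{M,h}\to\mathcal A_{M,bh}(S_\gamma)$.*

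In terms of Thilliez's index, the hypothesis holds for some $a$ exactly when $\gamma<\gamma(M)-1$ (see [4, Section 3]). The result was proved under moderate growth in [11] and under derivation closedness in [4, 5]. As I recall, the authors of [5] later weakened this to a condition of "shifted moments". Here no upper bound on the growth of $M$ is needed.

*Proof.* Put $R_p=M_p/p!^a$, so that $\nu_p=R_{p+1}/R_p$. Comparing the quotients between the indices $p$ and $q$ with $\nu_p$ gives
$$
R_p\,\nu_p^{\,q-p}\le D^{|q-p|}R_q\le D^{p+q}R_q .
$$
By (3), $|F_p^{(q)}|\le A^{1+p+q}q!^a/p!^a$ with $A=(eH)^a$. Take $T_p=2ADh\nu_p$ and $G_p(z)=T_p^{-p}F_p(T_pz)$. Then
$$
h^pM_p\,|G_p^{(q)}(z)|\le A\,2^{-p}\,(2A^2D^2h)^qM_q .
$$
Sum as in Step 4, with $b=2A^2D^2$. ∎

## References

1. J. Jiménez-Garrido, J. Sanz, G. Schindl, *Sectorial extensions for ultraholomorphic classes defined by weight functions*, arXiv:1805.09685.
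2. J. Jiménez-Garrido, J. Sanz, G. Schindl, *Sectorial extensions, via Laplace transforms, in ultraholomorphic classes defined by weight functions*, arXiv:1710.10081.
3. J. Jiménez-Garrido, J. Sanz, G. Schindl, *Ultraholomorphic extension theorems in the mixed setting*, Banach J. Math. Anal. 14 (2020); arXiv:1908.06184.
4. J. Jiménez-Garrido, J. Sanz, G. Schindl, *Surjectivity of the asymptotic Borel map in Carleman–Roumieu ultraholomorphic classes defined by regular sequences*, RACSAM 115 (2021), 181; arXiv:2007.06310.
5. J. Jiménez-Garrido, I. Miguel-Cantero, J. Sanz, G. Schindl, *Optimal flat functions in Carleman–Roumieu ultraholomorphic classes in sectors*, arXiv:2205.07605.
6. A. Lastra, S. Malek, J. Sanz, *Continuous right inverses for the asymptotic Borel map in ultraholomorphic classes via a Laplace-type transform*, arXiv:1205.3971.
7. D. N. Nenning, A. Rainer, G. Schindl, *Ultraholomorphic sectorial extensions of Beurling type*, arXiv:2012.12332.
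8. H.-J. Petzsche, *On E. Borel's theorem*, Math. Ann. 282 (1988), 299–313.
9. J.-P. Ramis, *Dévissage Gevrey*, Astérisque 59–60 (1978), 173–204.
10. J. F. Ritt, *On the derivatives of a function at a point*, Ann. of Math. 18 (1916), 18–23.
11. V. Thilliez, *Division by flat ultradifferentiable functions and sectorial extensions*, Results Math. 44 (2003), 169–188; arXiv:math/0602366.
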